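\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,euscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\EC{\EuScript{C}}
\newcommand\ED{\EuScript{D}}
\newcommand\EE{\EuScript{E}}
\newcommand\EF{\EuScript{F}}
\newcommand\EM{\EuScript{M}}
\newcommand\EN{\EuScript{N}}
\newcommand\Zb{\mathbb{Z}}
\newcommand\Fb{\mathbb{F}}
\newcommand\Cb{\mathbb{C}}
\newcommand\one{\mathbf{1}}
\newcommand\rep{\mathrm{Rep}}
\newcommand\vect{\mathrm{Vec}}
\newcommand\Sk{\mathrm{Sk}}
\newcommand\End{\mathrm{End}}
\newcommand\ar{\mathrm{AR}}
\newcommand\pr{\mathrm{PR}}
\newcommand\umtce{$\mathrm{UMTC}_{/\EE}$}

\begin{document}

\begin{center}\LARGE
Anomalies of unitary braided fusion categories\\
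on closed surfaces and non-minimal modular extensions
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $G$ be a finite group and $\EC$ a unitary braided fusion category with M\"uger center $\rep(G)$. Lan, Kong and Wen suggested that the obstruction to a minimal modular extension of $\EC$ should be visible in the factorization homology of $\EC$ over closed surfaces. We prove this: $\EC$ has a minimal modular extension if and only if these categories, with their mapping class group actions, agree with those of $\rep(G)$ up to the central charge. We also prove that no bound on the genus works for all $G$, even for symmetries of the $\Zb_3$ toric code. We then use the torus to bound from below the dimension of every modular category containing $\EC$. For the quartic anomalies of $\Zb_p^n$, $p\ge5$, this determines the cost of cancelling the anomaly up to a quasi-polynomial, and shows that no non-abelian anyon theory does much better than abelian ones.
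\end{abstract}

\tableofcontents

\section{Introduction}

This work concerns two questions of Lan, Kong and Wen on braided fusion categories without minimal modular extensions \cite[Sec.\,6, Problems 3 and 4]{lkw}. We state the results here and explain the physics in Sec.\,\ref{sec:physics}.

\medskip
Throughout, $G$ is a finite group and $\EE=\rep(G)$. We write UMTC for unitary modular tensor category. A \umtce{} is a unitary braided fusion category $\EC$ whose M\"uger center is identified with $\EE$. Equivalently, $\EC=\EN^G$ for a UMTC $\EN$ with a $G$-action. A {\it modular extension} of $\EC$ is a UMTC containing $\EC$. It is {\it minimal} if its dimension is $|G|\dim\EC$. A minimal one exists if and only if a class $\omega(\EC)\in H^4(G,U(1))$, the {\it anomaly}, is trivial \cite{eno,cgpw}. The two questions are the following.
\begin{enumerate}
\item Can the anomaly be detected by the factorization homology $\int_\Sigma\EC$ over closed surfaces $\Sigma$?
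\item If $\EC$ is anomalous, how large is its smallest modular extension?
\end{enumerate}

We call $\EC$ {\it consistent in genus $g$} if, for the closed surface $\Sigma$ of genus $g$, there is an equivalence of $\int_\Sigma\EE$-modules
$$
\int_\Sigma\EC\simeq\int_\Sigma\EE\boxtimes\int_\Sigma\EN
$$
that is equivariant for the mapping class group (see Def.\,\ref{def:consistent}). The last factor is a copy of $\vect$ and only records the central charge. Our first main result answers the first question.

\begin{thm}\label{thm:A}
For every finite group $G$ there is an integer $g_0(G)$ such that the following are equivalent for every \umtce{} $\EC$:
\begin{enumerate}
\item $\EC$ has a minimal modular extension;
\item $\EC$ is consistent in every genus;
\item $\EC$ is consistent in one genus $g\ge g_0(G)$.
\end{enumerate}
The integer $g_0(G)$ cannot be chosen independently of $G$. For every $g$ there are $G$ and $\EC$, with $\EN=Z(\vect_{\Zb_3})$, such that $\EC$ is consistent in all genera up to $g$ and has no minimal modular extension.
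\end{thm}

For the second question, let $\delta(\omega)$ be the least dimension of a UMTC with a $G$-action of anomaly $\omega$. The smallest modular extension of $\EC$ has dimension $\delta(\omega(\EC))\,|G|\dim\EC$ (Prop.\,\ref{prop:nonminimal}). A lower bound on $\delta$ has to cover all UMTC's and all their symmetries, and these are not classified. We obtain one from the torus.

For $G=\Fb_p^n$, the cup products of four characters span a subgroup $\Lambda^4G^\ast\subset H^4(G,U(1))$, whose elements we call {\it quartic anomalies}. For such an $\omega$, let $r(\omega)$ be the least $r$ with $\omega=\sum_{j=1}^r\alpha_j\wedge\beta_j$ and $\alpha_j,\beta_j\in\Lambda^2G^\ast$.

\begin{thm}\label{thm:B}
There is an absolute constant $c>0$ such that, for all primes $p\geq5$, all $n$ and all quartic anomalies $\omega$ of $\Fb_p^n$,
$$
c\,\frac{\sqrt{r(\omega)}}{\log(r(\omega)+2)}\ \le\ \log_p\delta(\omega)\ \le\ 2r(\omega).
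$$
More precisely, if any UMTC of dimension $p^m$ $(m\in\mathbb{R})$ carries $\omega$, then so does a stack of $O(m^2\log^2(m+2))$ copies of the $\Zb_p$ toric code.
\end{thm}

These results do not settle the two problems in full. We do not treat fermionic symmetries, and Thm.\,\ref{thm:B} is an estimate for one family of anomalies, not a formula for $\delta$. Nor do we prove the classification of phases conjectured in \cite{lkw}.

\medskip
The paper is organized as follows. Sec.\,\ref{sec:physics} gives the physical background and earlier work. Sec.\,\ref{sec:prelim} recalls crossed extensions and their field theories, and computes twisted skein categories. In Sec.\,\ref{sec:surfaces} we prove Thm.\,\ref{thm:A} (see Thm.\,\ref{thm:detect} and \ref{thm:unbounded}). In Sec.\,\ref{sec:nonminimal} we prove Thm.\,\ref{thm:B}. Sec.\,\ref{sec:outlook} lists some open problems.

\section{Physics of anomalies on closed surfaces}\label{sec:physics}

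A \umtce{} $\EC$ describes the anyons and the symmetry charges of a 2+1D phase on an open disk. A minimal modular extension adds the symmetry fluxes \cite{lkw,bbcw}. If there is none, the phase is expected to occur only on the surface of a 3+1D symmetry protected phase.

Even without fluxes, the anyons can be put on a closed surface with a flat $G$-bundle. Their string operators then generate a matrix algebra, whose irreducible representation is the space of ground states. Mapping classes and gauge transformations that preserve the bundle act projectively on this space. Part of the projective phase comes from the central charge. Consistency means that nothing else is left over.

Thm.\,\ref{thm:A} says that this test is complete: if it is passed on all closed surfaces, then the fluxes exist and can be fused and braided coherently. The theorem also says that an anomaly can be invisible on the torus, and on any given finite list of closed surfaces.

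A non-minimal modular extension cancels the anomaly by a second layer of anyons and then gauges the symmetry. So $\frac12\log\delta(\omega)$ is the least topological entanglement entropy of a topological order with anomaly $\omega$. Thm.\,\ref{thm:B} bounds it from below without assuming that the anyons are abelian or that the symmetry fixes them.

\begin{rema}
For trivial $G$, the equivalence $\int_\Sigma\EN\simeq\vect$ is proved in \cite{akz}, and a version relative to $\EE$ is studied in \cite{wei}. Factorization homology of surfaces with $G$-bundles is developed in \cite{km}. The idea that $\int_\Sigma\EC$ is a gerbe over the moduli of $G$-bundles appears in \cite{kinnear}. Anomaly inflow predicts our Thm.\,\ref{thm:transgression}, and M\"uller and Szabo studied the corresponding statement for discrete gauge theories \cite{ms}. Bulmash and Barkeshli gave a state sum for the anomaly on 4-manifolds \cite{bb}.
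\end{rema}

\begin{rema}
Upper bounds on $\delta$ come from extending the symmetry group \cite{www}. The least size of such an extension, in degree three, is studied in \cite{deng}. For the group structure on anomalies see \cite{joy}, and for the fermionic obstruction theory see \cite{jr}.
\end{rema}

\section{Crossed extensions and skein categories}\label{sec:prelim}

All manifolds are oriented, and closed surfaces $\Sigma$ have genus $g\ge1$. We write $O(\EN)$ for the set of isomorphism classes of simple objects of $\EN$, and $\Delta=\dim\EN$. For equivariantization see \cite{dgno}.

\subsection{The anomaly}

We recall the extension theory of \cite[Sec.\,7, 8]{eno}. Fix a cocycle $o$ representing $\omega(\EC)$.
\begin{enumerate}
\item[(O1)] Let $f:K\to G$ be a group homomorphism and $\nu$ a $U(1)$-valued 3-cochain on $K$ with $d\nu=f^\ast o$. These data determine a faithfully graded $K$-crossed braided extension $\EF(f,\nu)$ of $\EN$, in which $K$ acts on $\EN$ through $f$. The construction commutes with pulling back along homomorphisms $K'\to K$.
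\item[(O2)] For a 3-cocycle $\alpha$, the extension $\EF(f,\nu\alpha)$ is the degreewise product of $\EF(f,\nu)$ and $\vect_K^\alpha$.
\item[(O3)] The anomaly is multiplicative: $\omega(\EC\boxtimes_\EE\ED)=\omega(\EC)\omega(\ED)$ (see also \cite{joy}). Complex conjugation inverts it.
\end{enumerate}

\begin{rema}\label{rema:infinite}
The construction in (O1) is by cochains and does not need $K$ to be finite. The infinite groups that we use are extensions of finitely generated free groups by surface groups. They have cohomological dimension at most three, so $\nu$ exists. They are also good in the sense of Serre (see \cite{gjz}), so $f^\ast\omega(\EC)$ is already trivial on a finite quotient of $K$. Hence $\EF(f,\nu)$ is a twist, as in (O2), of the pullback of a pseudo-unitary fusion category. In particular it is spherical with positive dimensions, and each graded component has dimension $\Delta$.
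\end{rema}

\begin{expl}\label{expl:toric}
Let $\EN=Z(\vect_{\Zb_p})$ be the $\Zb_p$ toric code, of dimension $p^2$. Any two classes $w,w'\in H^2(G,\Fb_p)$ define a $G$-action on $\EN$ that fixes every anyon. With suitable sign conventions its anomaly is $\exp(\frac{2\pi i}{p}\,w\cup w')$ \cite{eno,cgpw}.
\end{expl}

\subsection{Homotopy quantum field theories}

An extension $\EF=\EF(f,\nu)$ defines a 3-dimensional field theory $V_\EF$ on manifolds with a map to $BK$ and an embedded colored ribbon graph \cite{turaev,tv}. We only use graphs colored by $\EN$. We need the following properties from these references.
\begin{enumerate}
\item[(H1)] Let $\Sigma$ have holonomies $a_i,b_i\in K$ along the standard generators of $\pi_1\Sigma$, and a marked point colored by $x\in\EN$. Then, up to ordering conventions,
\begin{equation}\label{eq:Phi}
V_\EF(\Sigma;x)\simeq\hom_\EN(\one,x\otimes\Phi),\qquad
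\Phi=\bigotimes_{i=1}^g\ \bigoplus_{y\in O(\EF_{a_i})}y^\ast\otimes b_i(y).
\end{equation}
Note that $\dim\Phi=\Delta^g$. If all $a_i=1$, the isomorphism is given by the standard graphs in the handlebody with these meridians.
\item[(H2)] Up to non-zero scalars, $V_\EF$ is multiplicative under connected sums. Up to a non-zero scalar, surgery along a knot whose meridian and longitude have trivial holonomy amounts to coloring the knot by $\sum_{y\in O(\EN)}\dim(y)\,y$.
\item[(H3)] Gluing holds up to a power of the multiplicative central charge of $\EN$. The exponent is a Maslov index and does not depend on the maps to $BK$.
\item[(H4)] The theory commutes with pulling back along $K'\to K$. Replacing $\nu$ by $\nu\alpha$ multiplies the invariant of a closed manifold $Y$ with an $\EN$-colored graph by $\langle\alpha,[Y]\rangle$.
\end{enumerate}

\subsection{Twisted skein categories}

A principal $G$-bundle on a 3-manifold $Y$ turns $\EN$ into a local system of ribbon categories on $Y$. The {\it skein module} $\Sk(Y)$ is spanned by ribbon graphs colored by this local system, with fixed endpoints, modulo the relations that hold in balls. If the bundle is induced from a map $Y\to BK$, then $V_\EF$ gives a linear map $\Sk(Y)\to V_\EF(\partial Y)$.

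Fix a disk $D\subset\Sigma$ with a framed marked point, and put $\pi=\pi_1\Sigma$. A homomorphism $A:\pi\to G$ is the same as a $G$-bundle trivialized over $D$. Let $\int_{(\Sigma,A)}\EN$ be the additive and idempotent completion of the following category. Its objects are those of $\EN$, placed at the marked point. Its morphisms are the skeins in $\Sigma\times[0,1]$.

\begin{lem}\label{lem:vec}
Suppose that $A$ is lifted to a homomorphism $\pi\to K$. Then $x\mapsto V_\EF(\Sigma;x)$ defines an equivalence $\int_{(\Sigma,A)}\EN\simeq\vect$.
\end{lem}
\begin{proof}
We use the killing argument of Roberts \cite{roberts}. Let $Y=\Sigma\times[0,1]$ with endpoints $x$ and $x'$. Remove from $\Sigma$ a small disk away from the marked point, and let $Y^\circ$ be the product of the rest with $[0,1]$. Then $Y^\circ$ is a handlebody, and $Y$ is obtained from it by attaching a 2-handle along a curve $c$ with trivial holonomy.

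By fusing the strands that cross the meridian disks, we see that $\Sk(Y^\circ)$ is spanned by the standard graphs. So $\Sk(Y^\circ)\simeq V_\EF(\partial Y^\circ)$ by (H1). The map $\Sk(Y^\circ)\to\Sk(Y)$ is onto by general position.

Let $q:V_\EF(\partial Y^\circ)\to V_\EF(\partial Y)$ be the map defined by the 2-handle, and $q'$ the map defined by the reversed cobordism. The cobordism of $qq'$ is a connected sum of two cylinders. The cobordism of $q'q$ is the cylinder on $\partial Y^\circ$ surgered along $c$. By (H2), $qq'$ is a non-zero scalar, and $q'q$ is a non-zero multiple of the operator $L_c$ that inserts $c$ with the color $\sum_y\dim(y)\,y$.

Thus $q$ is onto, and so is $\Sk(Y)\to V_\EF(\partial Y)$. If $s\in\Sk(Y^\circ)$ and $q(s)=0$, then $L_cs=0$. In $Y$ the curve $c$ bounds a disk disjoint from $s$, so $\Delta s=0$ in $\Sk(Y)$. Therefore
$$
\Sk(Y)\simeq V_\EF(\partial Y)=\hom\big(V_\EF(\Sigma;x),V_\EF(\Sigma;x')\big).
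$$
So the functor is fully faithful. It is non-zero because $\Phi\ne0$.
\end{proof}

We can always take $K=\pi$. So $\int_{(\Sigma,A)}\EN\simeq\vect$ for every $A$, whether or not $\EC$ is anomalous.

\begin{rema}\label{rema:fh}
Up to cocompletion, skein categories compute factorization homology \cite{cooke}. The category $\int_\Sigma\EE$ consists of the $G$-equivariant vector bundles on $\hom(\pi,G)$ \cite{bbj}. Factorization homology preserves relative tensor products, and $\EN=\EC\boxtimes_\EE\vect$. So the fiber of $\int_\Sigma\EC$ at $A$ is $\int_{(\Sigma,A)}\EN$, that is,
$$
\int_\Sigma\EC\simeq\Big(\bigoplus_{A\in\hom(\pi,G)}\int_{(\Sigma,A)}\EN\Big)^G .
$$
Our proofs use only the right hand side.
\end{rema}

\section{The anomaly on closed surfaces}\label{sec:surfaces}

\subsection{Consistency in genus $g$}

Let $\Gamma$ be the mapping class group of $\Sigma$ relative to $D$. For $A\in\hom(\pi,G)$ put
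$$
\Gamma_A=\{(\gamma,k)\in\Gamma\times G \mid A(\gamma u)=kA(u)k^{-1}\ \text{for all }u\in\pi\}.
$$
This is the group of isotopy classes of automorphisms of the bundle that cover a diffeomorphism fixing $D$. It acts on $\int_{(\Sigma,A)}\EN\simeq\vect$, and $(\gamma,k)$ sends the object $x$ to $k(x)$. An action on $\vect$ is classified by a class
$$
\kappa_A\in H^2(\Gamma_A,\Cb^\times).
$$
Concretely, let $x$ be the sum of the simple objects of $\EC$, viewed as an equivariant object of $\EN$. Then $\Gamma_A$ acts on the matrix algebra $\End(x)$ of skeins, and $\kappa_A$ is the class of the resulting projective representation. For the trivial bundle, the restriction to $\Gamma\times1$ is the usual projective class $\kappa^0\in H^2(\Gamma,\Cb^\times)$ of $\EN$.

\begin{defn}\label{def:consistent}
We put $\omega_A=\kappa_A/\kappa^0\in H^2(\Gamma_A,\Cb^\times)$, where $\kappa^0$ is pulled back along $\Gamma_A\to\Gamma$. We say that $\EC$ is {\it consistent in genus $g$} if $\omega_A$ is trivial for every $A\in\hom(\pi,G)$.
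\end{defn}

An equivariant family of copies of $\vect$ over a set is determined by the classes of the stabilizers. So, by Remark\,\ref{rema:fh}, this agrees with the formulation in the introduction.

Let $B$ be a closed surface of positive genus and $\rho=(\gamma,k):\pi_1B\to\Gamma_A$ a homomorphism. It defines a $\Sigma$-bundle $X_\rho\to B$ with $\pi_1X_\rho=\pi\rtimes\pi_1B$, and a homomorphism
$$
f_\rho:\pi_1X_\rho\to G,\qquad (u,b)\mapsto A(u)k(b).
$$
We write $[X_\rho]\in H_4(G,\Zb)$ for the image of the fundamental class.

\begin{thm}\label{thm:transgression}
Up to a universal choice of orientation, $\langle\omega_A,\rho_\ast[B]\rangle=\langle\omega(\EC),[X_\rho]\rangle$.
\end{thm}
\begin{proof}
Remove a disk from $B$ to obtain $B^\circ$. Its fundamental group is free on generators $c_i,d_i$, and its boundary is $t=\prod_i[c_i,d_i]$. This cuts $X_\rho$ along $Y=\Sigma\times S^1$ into two pieces. The fundamental groups of the two pieces and of $Y$ are
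$$
K_1=\pi\rtimes\pi_1B^\circ,\qquad K_2=\pi,\qquad K_0=\pi\times\langle t\rangle .
$$
By Remark\,\ref{rema:infinite}, we can choose cochains $\nu_j$ on $K_j$ with $d\nu_j=f_\rho^\ast o$ for $j=1,2$. Let $\EF_j$ be the corresponding extensions. On $K_0$, the quotient $\alpha=\nu_1/\nu_2$ is a cocycle. By Stokes' formula,
\begin{equation}\label{eq:stokes}
\langle\omega(\EC),[X_\rho]\rangle=\langle\alpha,[Y]\rangle .
\end{equation}

Let $x$ be the equivariant object above and $V=V_{\EF_1}(\Sigma;x)$. Then $\End(x)=\End(V)$ by Lemma\,\ref{lem:vec}. For a loop $b$ in $B^\circ$, the part of $X_\rho$ over $b$ is a mapping cylinder with a map to $BK_1$. Color the vertical strand through the marked point by $x$, and use the equivariant structure of $x$ to identify its two ends. We obtain an operator $U(b)$ on $V$. Conjugation by $U(b)$ transports skeins along the cylinder, so it is the action of $\rho(b)$ on $\End(x)$. Hence $\langle\kappa_A,\rho_\ast[B]\rangle$ is the scalar
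$$
\prod_i\,[U(c_i),U(d_i)]=\lambda\,U(t),
$$
where $\lambda$ is the gluing factor of (H3).

The factor $\lambda$ depends only on $\gamma$ and $\EN$. In the same computation for the trivial group, $U(t)$ is the identity. So $\lambda=\langle\kappa^0,\gamma_\ast[B]\rangle$, and $U(t)$ is the scalar $\langle\omega_A,\rho_\ast[B]\rangle$.

The trace of $U(t)$ is the $\EF_1$-invariant of $Y$ with a vertical loop colored by $x$. By (H4), applied over $K_0$, this is $\langle\alpha,[Y]\rangle$ times the $\EF_2$-invariant. Since $t$ is trivial in $K_2$, the $\EF_2$-invariant is $\dim V_{\EF_2}(\Sigma;x)$, which equals $\dim V$ by Lemma\,\ref{lem:vec}. Therefore $U(t)=\langle\alpha,[Y]\rangle$, and (\ref{eq:stokes}) completes the proof.
\end{proof}

We have $H^2(\Gamma_A,\Cb^\times)=\hom(H_2(\Gamma_A,\Zb),\Cb^\times)$, and $H_2$ of a group is generated by surfaces. So $\EC$ is consistent in genus $g$ if and only if $\omega(\EC)$ is trivial on all classes $[X_\rho]$ of fiber genus $g$.

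\begin{expl}
The mapping class group cannot be left out. If $\gamma$ is trivial, then $X_\rho=\Sigma\times B$. For $G=\Zb_p^2$, the class $[X_\rho]$ is then a Pontryagin product of two classes of degree two. The group $H_2(G,\Zb)$ is generated by a product $ab$ of classes of degree one, and $a^2=0$. So $[X_\rho]=0$. Hence $\int_\Sigma\EC\simeq\int_\Sigma\EE$ as module categories for all $\Sigma$ and all $\EC$, although this group has non-trivial anomalies.
\end{expl}

\subsection{Surface bundles detect every anomaly}

We use the following theorem of Etnyre and Fuller \cite{ef}, in the form given by Baykur \cite{baykur}. Every closed connected smooth 4-manifold is a union of two achiral Lefschetz fibrations over $D^2$, with the same connected bounded fiber $S$, glued by a diffeomorphism that matches the open books on their boundaries. Here ``achiral'' means that Dehn twists of both signs are allowed.

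\begin{prop}\label{prop:bundles}
Let $z\in H_4(G,\Zb)$. For all sufficiently large $g$, there are $A$ and $\rho$ of fiber genus $g$ with $[X_\rho]=z$.
\end{prop}
\begin{proof}
By Thom's theorem, $z$ is represented by a closed connected smooth 4-manifold $W$ with a $G$-bundle. Decompose $W$ as above. Gluing the two fibrations along the mapping tori in their boundaries gives an achiral Lefschetz fibration $W^\circ\to S^2$ with fiber $S$, and
$$
W=W^\circ\cup_{\partial S\times S^2}(\partial S\times D^3).
$$
The vanishing cycles are contractible in $W^\circ$, so they have trivial holonomy.

We first close up the fiber. Let $S'$ be the mirror image of $S$ with at least three extra handles. Equip it with the mirror image of the bundle on $S$, extended trivially over the extra handles. The bundle on $\partial S\times D^3$ is pulled back from $\partial S$, so it extends over $S'\times D^3$. Put
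$$
X'=W^\circ\cup_{\partial S\times S^2}(S'\times S^2).
$$
The classes of $X'$ and $W$ differ by that of $\partial(S'\times D^3)$, so $X'$ also represents $z$. It is an achiral Lefschetz fibration with closed fiber $\Sigma=S\cup S'$, whose genus can be any sufficiently large number. Let $T\subset S'$ be the one-holed subsurface formed by the extra handles. Choose $D\subset S'\setminus T$, and let $A$ be the holonomy on $\Sigma$.

We now remove the singular fibers. Let $c\subset S$ be a vanishing cycle. Join $c$ to $T$ by an arc, and let $S_c\subset\Sigma\setminus D$ be a regular neighborhood of the union of $T$, the arc and $c$. The holonomy on $S_c$ is trivial, so the classifying map $\Sigma\to BG$ factors through $\Sigma/S_c$. In particular, every mapping class $\gamma$ supported in $S_c$ satisfies $(\gamma,1)\in\Gamma_A$.

The surface $S_c$ has genus at least three, so its mapping class group relative to the boundary is perfect (see \cite{korkmaz}). Write the monodromy of the singular fiber as a product of commutators in this group. This expression defines a $\Sigma$-bundle over a one-holed surface, with the same boundary as a neighborhood of the singular fiber. Replace the neighborhood by this bundle.

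Both pieces are products outside $S_c$. So the closed 4-manifold that they form together maps to $BG$ through the 2-complex $\Sigma/S_c$, and its class in $H_4(G,\Zb)$ is zero. The replacement therefore does not change $z$. After treating every singular fiber, we obtain a bundle of the form $X_\rho$.
\end{proof}

\begin{thm}\label{thm:detect}
There is an integer $g_0(G)$ such that, in any genus $g\ge g_0(G)$, the classes $\omega_A$ determine $\omega(\EC)$. The three conditions in Thm.\,\ref{thm:A} are equivalent.
\end{thm}
\begin{proof}
The group $H_4(G,\Zb)$ is finite. By Prop.\,\ref{prop:bundles}, there is $g_0(G)$ such that, in every genus $g\geq g_0(G)$, each of its elements has the form $[X_\rho]$. By Thm.\,\ref{thm:transgression}, the $\omega_A$ then determine $\omega(\EC)\in\hom(H_4(G,\Zb),U(1))$. If they are trivial, so is $\omega(\EC)$. Conversely, if $\omega(\EC)$ is trivial, then Thm.\,\ref{thm:transgression} shows that all $\omega_A$ are trivial in every genus.
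\end{proof}

\subsection{No bounded genus suffices}

Let $p$ be an odd prime and $h\ge2$. Let $U=\Fb_p^{2h}$ have basis $e_1,e_1',\dots,e_h,e_h'$, and put
$$
\Omega=\sum_ie_i\wedge e_i',\qquad Z=\Lambda^2U/\Fb_p\Omega .
$$
Let $H$ be the set $U\times Z$ with the product
$$
(v,z)(v',z')=(v+v',\ z+z'+\tfrac12\,v\wedge v').
$$
It is a group of exponent $p$ and class two. The commutator of $(v,z)$ and $(v',z')$ is $(0,v\wedge v')$, so $[H,H]=Z$.

Cup products of characters give a map $\Lambda^2U^\ast\to H^2(H,\Fb_p)$. A form that vanishes on $\Omega$ is a linear function on $Z$, and the coboundary of this function shows that its class is zero. So all forms with value $1$ on $\Omega$ have the same class $u\in H^2(H,\Fb_p)$. Since $\Omega$ is non-degenerate,
\begin{equation}\label{eq:divisible}
\text{for every non-zero }\xi\in U^\ast\text{ there is }\eta\in U^\ast\text{ with }u=\xi\cup\eta .
\end{equation}
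Let $G=H\times H$, and let $u_1,u_2$ be the pullbacks of $u$ from the two factors. By Example\,\ref{expl:toric}, there is a \umtce{} $\EC_h$ with $\EN=Z(\vect_{\Zb_p})$ and anomaly $\omega=\exp(\frac{2\pi i}p\,u_1\cup u_2)$.

\begin{thm}\label{thm:unbounded}
The category $\EC_h$ has no minimal modular extension. It is consistent in every genus $g$ with $g(2g+1)<2h-1$.
\end{thm}
\begin{proof}
Let $\Sigma_h$ be the closed surface of genus $h$. Since $\Omega=0$ in $Z$, sending the standard generators to $(e_i,0)$ and $(e_i',0)$ defines a homomorphism $\pi_1\Sigma_h\to H$. The class $u$ takes the value $\pm1$ on $\Sigma_h$. So $\omega$ is non-trivial on $\Sigma_h\times\Sigma_h$. This proves the first claim.

Next, $\omega$ is trivial on every proper subgroup of $G$. Indeed, such a subgroup lies in the kernel of a non-zero character $\xi_1+\xi_2\in U^\ast\oplus U^\ast$. We may assume $\xi_1\ne0$. By (\ref{eq:divisible}), we have $u_1=\xi_1\cup\eta_1$ for some $\eta_1$, and $\xi_2\cup u_2=0$. Hence
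$$
u_1\cup u_2=(\xi_1+\xi_2)\cup\eta_1\cup u_2,
$$
which vanishes on the kernel.

Now let $L\subset G$ be a normal subgroup generated by $2g$ elements. It has exponent $p$ and class at most two, so $|L|\le p^{g(2g+1)}$. Suppose that an element of $L$ has a non-zero image $v$ in one of the two copies of $U$. Taking commutators with that copy of $H$, we see that $L$ contains the image of $v\wedge U$ in $Z$. This image has order $p^{2h-1}$, because $\Omega\notin v\wedge U$. That contradicts the hypothesis on $g$. So $L\subset Z\times Z$.

Finally, consider a bundle $X_\rho\to B$ of fiber genus $g$. If $f_\rho$ is not onto, then $\omega$ is trivial on its image. If $f_\rho$ is onto, then $A(\pi)$ is a normal subgroup with $2g$ generators, so it lies in $Z\times Z$. In that case $\pi_1X_\rho\to U\times U$ factors through $\pi_1B$. Since $\omega$ is pulled back from $U\times U$ and $B$ is a surface, $f_\rho^\ast\omega$ is trivial. In both cases $\langle\omega,[X_\rho]\rangle=1$, and Thm.\,\ref{thm:transgression} applies.
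\end{proof}

Taking $p=3$ and $h$ large completes the proof of Thm.\,\ref{thm:A}.

\section{Non-minimal modular extensions}\label{sec:nonminimal}

\subsection{Cancelling the anomaly}

There are only finitely many UMTC's below a given dimension. So the minimum defining $\delta(\omega(\EC))$ is attained. By (O3), $\delta(\omega^{-1})=\delta(\omega)$.

\begin{prop}\label{prop:nonminimal}
The centralizers of $\EC$ in its modular extensions are exactly the \umtce's $\ED$ with $\omega(\ED)=\omega(\EC)^{-1}$. The least dimension of a modular extension of $\EC$ is $\delta(\omega(\EC))\,|G|\dim\EC$.
\end{prop}
\begin{proof}
Let $\EM$ be a modular extension and $\ED$ the centralizer of $\EC$ in $\EM$. By \cite{mueger}, $\EC$ is the centralizer of $\ED$, and $\dim\EM=\dim\EC\dim\ED$. So the M\"uger center of $\ED$ is $\EC\cap\ED=\EE$.

The subcategory generated by $\EC$ and $\ED$ is the centralizer of $\EE$, which has dimension $\dim\EM/|G|$. The tensor product maps $\EC\boxtimes_\EE\ED$ onto this subcategory. The dimensions agree, so this functor is an equivalence. Thus $\EM$ is a minimal modular extension of $\EC\boxtimes_\EE\ED$, and $\omega(\EC)\omega(\ED)=1$.

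Conversely, if $\omega(\EC)\omega(\ED)=1$, then $\EC\boxtimes_\EE\ED$ has a minimal modular extension. The centralizer of $\EC$ in it contains $\ED$, and equals $\ED$ by counting dimensions. The last claim follows because $\dim\ED/|G|$ is the dimension of the UMTC underlying $\ED$.
\end{proof}

\begin{rema}
For fixed $\ED$, the minimal modular extensions of $\EC\boxtimes_\EE\ED$ form an $H^3(G,U(1))$-torsor \cite{lkw}. If $\EC$ is anomalous and $\dim\EC=2|G|$, then $\delta(\omega(\EC))=2$. In that case no modular extension is smaller than the Drinfeld center.
\end{rema}

\subsection{A lower bound from the torus}

From now on $G=\Fb_p^n$. A quadruple $a,b,k,l\in G$ defines a map from the 4-torus to $BG$. Write the value of a class $\omega\in H^4(G,U(1))$ on it as $\exp(\frac{2\pi i}{p}T_\omega(a,b,k,l))$. Then $T_\omega\in\Lambda^4G^\ast$, and $T_\omega=\omega$ if $\omega$ is quartic. We write $\iota_aT$ for the contraction of $T$ with $a$.

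The {\it analytic rank} \cite{gw} of a multilinear form $T$ on $G$ is
$$
\ar(T)=-\log_p\mathbb{E}\,\exp\big(\tfrac{2\pi i}pT\big),
$$
where the average is over all arguments. For a bilinear form it is the usual rank.

\begin{thm}\label{thm:lower}
Let $\EN$ be any UMTC with a $G$-action of anomaly $\omega$, and let $\dim\EN=p^m$. Then $\ar(\iota_aT_\omega)\le5m$ for every $a\in G$, and $\ar(T_\omega)\le5m$.
\end{thm}
\begin{proof}
Let $\Sigma$ be the torus and $A$ the bundle with holonomies $a,b$. Since $G$ is abelian, $1\times G\subset\Gamma_A$. Let $\kappa_{a,b}$ be the restriction of $\kappa_A$ to this subgroup. The class $\kappa^0$ is trivial there. By Thm.\,\ref{thm:transgression}, applied with $B$ a torus, the commutator form of $\kappa_{a,b}$ is $T_\omega(a,b,-,-)$.

The functor $\EN\to\int_{(\Sigma,A)}\EN\simeq\vect$ is $G$-equivariant, where $G$ acts on $\vect$ through $\kappa_{a,b}$. By Lemma\,\ref{lem:vec} and (\ref{eq:Phi}), it has the form $\hom(\one,-\otimes\Phi_{a,b})$ with $\dim\Phi_{a,b}=\Delta$. By the Yoneda lemma, there are isomorphisms $k(\Phi_{a,b})\simeq\Phi_{a,b}$ for $k\in G$ that compose up to a cocycle of class $\kappa_{a,b}^{\pm1}$. The sign does not depend on $a$ or $b$. So $G$ acts projectively on
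$$
\hom_\EN(\Phi_{a,b},\Phi_{a,b'})
$$
with commutator form $\pm T_\omega(a,b'-b,-,-)$.

All simple objects have dimension at least one, so this space has dimension at most $\Delta^2$. A non-zero projective representation of $G$ whose commutator form has rank $d$ has dimension at least $p^{d/2}$. Hence, if $\Phi_{a,b}$ and $\Phi_{a,b'}$ have a common simple summand, then $T_\omega(a,b'-b,-,-)$ has rank at most $4m$.

Now fix $a$. Since $|O(\EN)|\le\Delta$, some simple object occurs in $\Phi_{a,b}$ for at least $|G|/\Delta$ values of $b$. Subtracting one of these values from all of them, we find at least $|G|/\Delta$ elements $b$ such that $T_\omega(a,b,-,-)$ has rank at most $4m$. Therefore
$$
p^{-\ar(\iota_aT_\omega)}=\mathbb{E}_b\,p^{-\mathrm{rank}\,T_\omega(a,b,-,-)}\ge p^{-m}\,p^{-4m}.
$$
Averaging over $a$ gives the bound on $\ar(T_\omega)$.
\end{proof}

\begin{expl}
Let $n=4k$, let $\xi_{ij}$ be coordinates on $G$, and let $\omega=\sum_{i=1}^k\xi_{i1}\wedge\xi_{i2}\wedge\xi_{i3}\wedge\xi_{i4}$. Take $a$ with all $\xi_{i1}(a)=1$ and all other coordinates zero. Then $\iota_a\omega$ is a direct sum of $k$ determinants of size three. Each has analytic rank at least one, because two random vectors in $\Fb_p^3$ are dependent with probability at most $1/p$. Analytic rank is additive under direct sums. Together with Example\,\ref{expl:toric}, this gives
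$$
p^{k/5}\le\delta(\omega)\le p^{2k}
$$
for every prime $p$. So the smallest modular extension exceeds the minimal size by a factor of at least $|G|^{1/20}$.
\end{expl}

\subsection{Comparison with abelian anyons}

The {\it partition rank} $\pr(T)$ of a multilinear form \cite{naslund} is the least number of terms in an expression of $T$ as a sum of products $T'T''$. In each product, $T'$ and $T''$ are multilinear in complementary non-empty sets of arguments. We use the following theorem.

\begin{thm}[\cite{mz}]\label{thm:mz}
For each $d$ there is a constant $C_d$ such that every $d$-linear form $T$ over a finite field satisfies $\pr(T)\le C_d\,\ar(T)\log(\ar(T)+2)$.
\end{thm}

A partition may split off a single argument, while Example\,\ref{expl:toric} needs products of two 2-forms. The bound on every contraction in Thm.\,\ref{thm:lower} lets us pass from one to the other.

\begin{lem}\label{lem:rank}
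Let $p\ge5$ and $T\in\Lambda^4G^\ast$. Suppose that $\pr(T)\le R$, and that $\pr(\iota_aT)\le R$ for all $a\in G$. Then $r(T)\le R+4R^2$.
\end{lem}
\begin{proof}
Since $24$ is invertible in $\Fb_p$, we can antisymmetrize a shortest expression for $T$. This gives
$$
T=\sum_{j=1}^{R}\alpha_j\wedge\beta_j+\sum_{i=1}^{k}\xi_i\wedge\eta_i,\qquad k\le R,
$$
with 2-forms $\alpha_j,\beta_j$, 1-forms $\xi_i$ and 3-forms $\eta_i$. After collecting terms, we may assume that the $\xi_i$ are linearly independent. Fix $i$, and choose $a$ with $\xi_i(a)=1$ and $\xi_{i'}(a)=0$ for $i'\ne i$. Contracting with $a$ gives
$$
\eta_i=\iota_aT+\sum_{i'}\xi_{i'}\wedge\iota_a\eta_{i'}-\sum_j\big(\iota_a\alpha_j\wedge\beta_j+\alpha_j\wedge\iota_a\beta_j\big).
$$
Each term in a partition of the trilinear form $\iota_aT$ has a linear factor. So $\iota_aT$ vanishes on the common kernel of at most $R$ linear forms. Being alternating, it lies in the ideal of the exterior algebra that they generate.

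Hence $\eta_i$ lies in an ideal generated by at most $R+k+2R\le4R$ linear forms. It follows that $\xi_i\wedge\eta_i$ is a sum of at most $4R$ terms $(\xi_i\wedge\xi)\wedge\beta$, with $\xi$ a 1-form and $\beta$ a 2-form. Summing over $i$ proves the claim.
\end{proof}

\begin{proof}[Proof of Thm.\,\ref{thm:B}]
We may assume $\omega\ne0$. Put $r=r(\omega)$. By Example\,\ref{expl:toric} and (O3), a stack of $r$ toric codes carries $\omega$. So $\delta(\omega)\le p^{2r}$.

Now suppose that a UMTC of dimension $p^m$ carries $\omega$. Some contraction $\iota_a\omega$ is non-zero. For a non-zero trilinear form, two random arguments give a non-zero linear form with probability at least $(1-1/p)^2$. So its analytic rank is at least $1-\log_p2>1/2$. Hence $m>1/10$ by Thm.\,\ref{thm:lower}.

By Thm.\,\ref{thm:lower} and \ref{thm:mz}, Lemma\,\ref{lem:rank} applies with $R=O(m\log(m+2))$. So
$$
r=O\big(m^2\log^2(m+2)\big)
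$$
with an absolute constant. This is the last statement of the theorem. If $m\ge\sqrt r$, the lower bound is clear. Otherwise $\log(m+2)\le\log(r+2)$, and the lower bound follows from the displayed estimate.
\end{proof}

\section{Conclusions and Outlooks}\label{sec:outlook}

For bosonic symmetries, we have shown that factorization homology over closed surfaces detects the obstruction to a minimal modular extension. Both the mapping class group and arbitrarily large genus are needed. The torus alone gives lower bounds on the dimensions of all modular extensions. Several problems remain.

\begin{enumerate}
\item Extend Thm.\,\ref{thm:A} to $\EE=\rep(G,z)$. This requires matching the fermionic obstructions of \cite{jr} with invariants of surface bundles with twisted spin structures.

\item Find the growth of the best $g_0(G)$. Thm.\,\ref{thm:unbounded} gives groups for which it is at least a constant times $(\log|G|)^{1/4}$. Prop.\,\ref{prop:bundles} gives no explicit upper bound.

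\item Close the gap between $\sqrt r$ and $r$ in Thm.\,\ref{thm:B}. Our method cannot do this, since Thm.\,\ref{thm:lower} gives no information once $\dim\EN$ exceeds $|G|$, while $r(\omega)$ can be of order $n^2$.

\item Decide whether abelian anyons are optimal up to a quasi-polynomial for every anomaly of every finite group.
\end{enumerate}

\end{document}
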